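# Affine pavings of preprojective and preinjective quiver Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quiver Grassmannian of a preprojective or preinjective representation of an arbitrary acyclic quiver has an affine paving. The same holds for every representation obtained from a simple one by reflection functors, including the regular ones. For an arbitrary rigid representation, we prove that the class of each quiver Grassmannian in the Grothendieck ring of varieties is a polynomial in the class of the affine line.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of any characteristic, and let $Q$ be a finite acyclic quiver. A *module* is a finite-dimensional representation of $Q$. The quiver Grassmannian $\mathrm{Gr}_e(M)$ parametrizes the submodules of $M$ of dimension vector $e$. All varieties carry their reduced structure. A variety is *paved* if it has a finite filtration by closed subsets whose successive differences are affine spaces.

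The central open problem on these varieties is the following. See [CR], and [CEFR] for this formulation.

**Conjecture.** If $M$ is rigid, that is $\mathrm{Ext}^1(M,M)=0$, then every $\mathrm{Gr}_e(M)$ is paved.

**Known results.** For rigid $M$, a nonempty $\mathrm{Gr}_e(M)$ is smooth [CR]. It has no odd cohomology, by work of Nakajima and Qin. It has polynomial point count and its cycle map is an isomorphism; see [CEFR]. Motivated by the conjecture, Franzen proved that it is rational [F].

Pavings are known in the following cases.

* All modules over Dynkin quivers, and all modules over affine quivers that are indecomposable or have rigid regular part. This is due to Cerulli Irelli, Esposito, Franzen and Reineke [CEFR], after earlier work including [LW].
* Exceptional and truncated preprojective modules over quivers with two vertices, by Rupel and Weist [RW].
* Certain special tree modules, by Lorscheid [L].

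For general wild quivers even the preprojective case has remained open. It is singled out in the introduction of [RW], and the survey [CI] says that it "seems to be much harder" than the affine case.

**New results.** Call a nonzero module a *reflected simple* if it is obtained from a simple representation of some reorientation of $Q$ by a sequence of Bernstein–Gelfand–Ponomarev reflection functors at sinks or sources. Reflected simples are indecomposable and rigid. They include all indecomposable preprojective and preinjective modules, and all nonzero Auslander–Reiten translates $\tau^nS$ ($n\in\mathbb Z$) of simple modules. They can be regular: an example is the $\tau$-orbit of $S_2$ for $1\rightrightarrows2\rightrightarrows3$.

**Theorem A.** *Let $Q$ be any acyclic quiver. Let $M=M_1\oplus M_2\oplus M_3$, where $M_1$ is preprojective, $M_3$ is preinjective, and $M_2$ is a rigid direct sum of regular reflected simples. Then every $\mathrm{Gr}_e(M)$ is paved.*

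The modules $M_1$ and $M_3$ need not be rigid, so the theorem also covers singular and reducible varieties.

We do not prove the conjecture for the remaining regular rigid modules. For arbitrary rigid modules we prove the following weaker statement. Write $\mathbb L=[\mathbb A^1]$.

**Theorem B.** *If $M$ is rigid, then the class of $\mathrm{Gr}_e(M)$ in the unlocalized Grothendieck ring of varieties lies in $\mathbb Z[\mathbb L]$. For $\Bbbk=\mathbb C$ it equals $\sum_i b_{2i}\mathbb L^i$, where the $b_{2i}$ are the Betti numbers.*

**Method and credit.** The reduction to trees by torus localization is taken from [W, RW, F]. Stratifying along a short exact sequence goes back to [CC]. It was developed for one-dimensional extension groups in [CEFR], and applied to cokernels of irreducible maps in [RW].

The new part is an induction that works for every non-Dynkin tree. It paves quiver Grassmannians together with certain complements $\mathrm{Gr}(W)\setminus\mathrm{Gr}(K)$. The difficulty lies at the legs of the tree, where irreducible maps become surjective and cokernels of irreducible maps no longer suffice. We add one further family of modules, which closes the induction.

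## 2. Pavings and short exact sequences

We use standard Auslander–Reiten theory [ASS]. There are natural isomorphisms
$$\mathrm{Ext}^1(X,Y)^*\cong \mathrm{Hom}(Y,\tau X)\cong\mathrm{Hom}(\tau^{-1}Y,X).$$
The functor $\tau^{-1}$ is right exact. The functor $\tau$ is left exact, and it preserves a short exact sequence whose first term has no projective summand. A rigid module is determined by its dimension vector. We write $\langle-,-\rangle$ for the Euler form.

An *affine bundle* is a Zariski locally trivial fibration in affine spaces. Over an affine space it is trivial, by [BCW] and the Quillen–Suslin theorem. So an affine bundle over a paved variety is paved. Products of paved varieties are paved, and so are varieties with a finite closed filtration whose differences are paved.

Put $\mathrm{Gr}(W)=\bigsqcup_e\mathrm{Gr}_e(W)$. Consider an exact sequence
$$\xi:\quad 0\to V\to W\xrightarrow{\ \pi\ } W'\to0 .$$
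Let $S_{f,g}\subset\mathrm{Gr}(W)$ be the locus of those $U$ for which $U'=U\cap V$ and $U''=\pi(U)$ have dimension vectors $f$ and $g$. Ordered by decreasing $\dim U'$, these loci are the differences of a closed filtration.

**Lemma 2.1** (cf. [CC, CEFR]). *The fibre of $S_{f,g}\to\mathrm{Gr}_f(V)\times\mathrm{Gr}_g(W')$ over $(U',U'')$ is nonempty if and only if $\xi$ maps to zero under the surjection*
$$\mathrm{Ext}^1(W',V)\to\mathrm{Ext}^1(U'',V/U').$$
*Over the open set where the target vanishes, the map is an affine bundle of rank $\langle g,\underline{\dim}\,V-f\rangle$.*

*Proof.* Split $\xi$ at each vertex. Collections of subspaces inducing $(U',U'')$ then correspond to elements $h$ of the source of the standard map
$$d:\bigoplus_i\mathrm{Hom}(U''_i,V_i/U'_i)\to\bigoplus_{i\to j}\mathrm{Hom}(U''_i,V_j/U'_j).$$
Its kernel is $\mathrm{Hom}(U'',V/U')$ and its cokernel is $\mathrm{Ext}^1(U'',V/U')$. The condition to be a submodule is $dh=\bar\xi$, where $\bar\xi$ represents the image of $\xi$. On the stated open set, $d$ is a surjection of vector bundles, and the solutions form a torsor under its kernel. ∎

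We use three definitions.

* A pair of modules $K\subset W$ is **good** if $\mathrm{Gr}(W)\setminus\mathrm{Gr}(K)$ is paved.
* A module $W$ is **good** if $0\subset W$ is good, that is, if every $\mathrm{Gr}_e(W)$ is paved.
* A surjection $\pi:W\to W'$ is **admissible** if $\pi^{-1}K\subset W$ is good whenever $K\subset W'$ is good.

If $K\subset K'$ and $K'\subset W$ are good, then so is $K\subset W$. Composites of admissible surjections are admissible. If $W$ is *thin*, meaning that all $\dim W_i\le1$, then $\mathrm{Gr}(W)$ is finite and every pair $K\subset W$ is good. Lemma 2.1 also gives:

**Corollary 2.2.** *If $V,W'$ are good and $\mathrm{Ext}^1(W',V)=0$, then $V\oplus W'$ is good.*

**Lemma 2.3.** *Suppose that $V$ is indecomposable, non-injective and good, and that $\xi$ spans $\mathrm{Ext}^1(W',V)\cong\Bbbk$. Suppose that the nonzero map $\psi:\tau^{-1}V\to W'$ is surjective, with kernel $N$. If $\tau N\subset V$ is good, then $\pi$ is admissible.*

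*Proof.* Let $K\subsetneq W'$ be good. We pave the intersection of $\{U:\pi(U)\not\subset K\}$ with each $S_{f,g}$.

If $U''\ne W'$, then $\mathrm{Hom}(\tau^{-1}V,U'')=0$, because the surjection $\psi$ spans $\mathrm{Hom}(\tau^{-1}V,W')$. So $\mathrm{Ext}^1(U'',V)$ and its quotient $\mathrm{Ext}^1(U'',V/U')$ vanish. For $g\neq\underline{\dim}\,W'$, the intersection is therefore an affine bundle over
$$\mathrm{Gr}_f(V)\times\big(\mathrm{Gr}_g(W')\setminus\mathrm{Gr}_g(K)\big).$$

Now let $U''=W'$. The space $\mathrm{Hom}(V,\tau W')$ is spanned by $\tau\psi$, whose kernel is $\tau N$. Hence $\mathrm{Ext}^1(W',V/U')\cong\mathrm{Hom}(V/U',\tau W')^*$ is nonzero exactly when $U'\subset\tau N$. In that case the image of $\xi$ spans it, and the fibre is empty. So the intersection is an affine bundle over $\mathrm{Gr}_f(V)\setminus\mathrm{Gr}_f(\tau N)$. ∎

## 3. The preprojective component of a tree

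In Sections 3 and 4, $T$ is a quiver whose underlying graph is a **non-Dynkin tree**.

### Notation and standard facts

Let $\Gamma\cong\mathbb ZT$ be the component of the Auslander–Reiten quiver of the bounded derived category that contains the projectives [H]. Each vertex of $\Gamma$ lies over a vertex of $T$.

The indecomposable preprojective modules form a subset $\mathcal P\subset\Gamma$ that is closed under successors. Each of them is rigid, is non-injective, and has finitely many predecessors in $\mathcal P$. The projective ones are thin. The other vertices of $\Gamma$ are preinjective modules shifted by $[-1]$.

Thus a vertex $X$ lies in $\mathcal P$ if and only if its class $[X]\in\mathbb Z^{T_0}$ is positive. Let $t$ be the inverse Coxeter transformation, so that $[\tau^{-1}X]=t[X]$.

The *branches* at a vertex $v$ are the components of $T\setminus\{v\}$. For $Y\in\Gamma$ over $v$, there is one arrow $X_j(Y)\to Y$ for each branch $j$. For a set $I$ of branches, put $X_I=\bigoplus_{j\in I}X_j$. We omit $Y$ from such notation when it is clear.

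We use four facts.

**(F1)** If $0\to Z\to E\oplus F\to Y\to0$ is exact, then $E\to Y$ and $Z\to F$ have isomorphic kernels and isomorphic cokernels. An irreducible map of modules, such as $X_I\to Y$, is injective or surjective.

**(F2)** A *section* is a connected full subquiver of $\Gamma$ with one vertex over each vertex of $T$. If $X,X'$ lie in a common section, then $\mathrm{Hom}(X,X'[n])=0$ for $n\ne0$. Moreover $\mathrm{Hom}(X,X')$ has as a basis the paths from $X$ to $X'$ in the section, and there is at most one such path. Any connected subquiver with at most one vertex over each vertex of $T$ extends to a section.

**(F3)** For $X,X'\in\mathcal P$, the spaces $\mathrm{Hom}(X,X')$ and $\mathrm{Ext}^1(X,X')$ are not both nonzero, since $\mathcal P$ is directed. So both are determined by the Euler form.

**(F4)** Let $X\ne X'$ in $\mathcal P$ satisfy $\mathrm{Hom}(X,X')\cong\Bbbk$ and $\mathrm{Ext}^1(X',X)=0$. Then the nonzero map $X\to X'$ is injective with rigid cokernel, or surjective with rigid kernel.

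The dichotomy in (F4) is [HR, Lemma 4.1]. If the map is surjective with kernel $N$, then applying $\mathrm{Hom}(X,-)$ gives $\mathrm{Ext}^1(X,N)=0$, and this group surjects onto $\mathrm{Ext}^1(N,N)$. The other case is dual.

### Legs

A *leg* at $v$ is a branch that is a path with one end adjacent to $v$. Its *weight* is its number of vertices plus one.

Let $b$ be a leg of weight $q$. Number its vertices $1,\dots,q-1$ from the free end, and give $v$ the number $q$. For $Y$ over $v$ there is a unique path in $\Gamma$
$$B_1\to\cdots\to B_{q-1}\to B_q=Y=E_q\to E_{q-1}\to\cdots\to E_1=:L$$
with $B_i$ and $E_i$ over vertex $i$. Thus $X_b=B_{q-1}=\tau E_{q-1}$. We write $E_s(Y,b)$ and $L(Y,b)$ when needed. For legs $a$ and $c$, we write $A_i$ and $C_i$ for the analogues of $B_i$, and $p$ and $r$ for the weights.

An arrow of $\Gamma$ along a leg is *inward* if it increases the vertex number, and *outward* otherwise.

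**Lemma 3.1.**

(a) *Inward arrows in $\mathcal P$ are injective. If $Y\in\mathcal P$ is not projective, there are exact sequences*
$$0\to\tau E_{s-1}\to E_s\to L\to0\qquad(2\le s\le q).\tag{1}$$
*In particular $L=Y/X_b$.*

(b) *If $B_1\in\mathcal P$, then $B_i/B_1\cong\tau^{-1}B_{i-1}$ for $2\le i\le q$.*

(c) *For any $Y\in\Gamma$ over $v$, we have $[B_i]=(1+t+\dots+t^{i-1})[B_1]$.*

*Proof.* For $Z\in\mathcal P$ over vertex $i<q$, the almost split sequence is
$$0\to Z\to Z^{\rm in}\oplus Z^{\rm out}\to\tau^{-1}Z\to0,$$
with $Z^{\rm out}=0$ if $i=1$. By (F1), its two inward arrows have the same kernel and cokernel, and so do its two outward arrows. Induction on $i$ gives (a) and (b). Part (c) follows from (b) after applying a large power of $\tau^{-1}$. ∎

**Lemma 3.2.** *If $N$ is indecomposable and $\dim N_v=1$, then $\dim N_u\le1$ at every vertex $u$ of every leg at $v$. If $Y$ is projective, then all $E_s$ are thin.*

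*Proof.* Restrict $N$ to a leg together with $v$, and decompose it into interval modules. An interval not containing $v$ would be a direct summand of $N$. This proves the first claim.

If $Y=P_v$, then the $E_s$ and the projectives $P_u$ with $u\notin b$ form a section. By (F2), $E_s$ has dimension at most $1$ at each $u\notin b$, and dimension $1$ at $v$. Now apply the first claim. ∎

**Lemma 3.3.** *Let $a\ne b$ be legs at $v$. Let $0<i<p$ and $0<j<q$ satisfy $i/p+j/q\le1$. Then $t^n([Y]-[A_i]-[B_j])$ has positive coordinate sum for infinitely many $n\geq 0$.*

*Proof.* After translating, assume $A_1,B_1\in\mathcal P$. Put $z_n=\dim\tau^{-n}A_1$. Then $z_n\to\infty$, since distinct rigid modules have distinct dimension vectors. By Lemma 3.1(c), for $m\ge p$,
$$\sum_{n=0}^m\Big(\frac ip\dim\tau^{-n}Y-\dim\tau^{-n}A_i\Big)=\mathrm{const}+\sum_{h=1}^{p-1}\Big(\frac ip(p-h)-\max(i-h,0)\Big)z_{m+h}.$$
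Every coefficient in the last sum is positive, so the expression tends to $+\infty$. Add the corresponding expression for $b$ and use $i/p+j/q\le1$. It follows that the partial sums of $\dim\tau^{-n}Y-\dim\tau^{-n}A_i-\dim\tau^{-n}B_j$ tend to $+\infty$. ∎

**Lemma 3.4.** *Let $Y\in\mathcal P$ be non-projective and let $J$ be a nonempty set of branches. If $\tau Y\to X_J$ is surjective, then $J$ consists of a single leg.*

*Proof.* We induct on the total number of vertices in the branches of $J$.

Let $j\in J$ and $Y'=\tau^{-1}X_j$. Then $Y\to Y'$ is surjective, since $\tau^{-1}$ is right exact. Let $J'$ be the set of branches at the vertex under $Y'$ that do not contain $v$. By (F1), $\tau Y'\to X_{J'}(Y')$ is surjective. By induction, $J'$ is empty or a single leg. Hence $j$ is a leg.

Suppose $J$ contains two legs $a,b$. The kernel of the surjection $\tau Y\to X_a\oplus X_b$ is preprojective. By Lemma 3.1(c) its class is $t^{-1}([A_1]+[B_1]-[Y])$. All its $t^n$-translates with $n\ge0$ are nonnegative, which contradicts Lemma 3.3 with $i=j=1$. ∎

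### Stars with three legs

Suppose that $T$ consists of $v$ and three legs $a,b,c$, of weights $p,q,r$. Put $A_0=B_0=C_0=0$ and
$$[i,j,k]=[Y]-[A_i]-[B_j]-[C_k].$$
Lemma 3.1(c) gives $t[A_i]=[A_{i+1}]-[A_1]$ for $0\le i<p$, and similarly on the other legs. The mesh starting at $Y$ then gives $t[Y]=2[Y]-[A_1]-[B_1]-[C_1]$. Hence
$$t[i,j,r-1]=[i+1,j+1,0]\qquad(0\le i<p,\ 0\le j<q),\tag{2}$$
and likewise with the legs permuted. Also $[L]=[0,q-1,0]$.

If $(p,r)=(3,2)$, then $q\ge6$ because $T$ is not Dynkin, and (2) gives
$$t[L]=[1,0,1],\qquad t^2[L]=[2,1,0],\qquad t^3[L]=[0,2,1].\tag{3}$$

### Markers

Return to a general $T$. Let $Y\in\mathcal P$ lie over $v$, and let $b$ be a leg at $v$. A **marker** of $(Y,b)$ is one of the following vertices, provided it lies in $\mathcal P$:

1. $X_a$, for a leg $a\ne b$ at $v$;
2. $A_1$, for a leg $a\ne b$ at $v$;
3. $\tau B_1$, allowed only if $T$ is a star with three legs $a,b,c$ and $(p,r)=(3,2)$.

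The point of this list is the closure property (b) below.

**Lemma 3.5.** *Let $Y$ be non-projective and let $M$ be a marker of $(Y,b)$.*

(a) *For $2\le s\le q$, we have $\mathrm{Hom}(M,\tau E_{s-1})=0$, and (1) induces $\mathrm{Hom}(M,E_s)\cong\mathrm{Hom}(M,L)\cong\Bbbk$.*

(b) *The nonzero map $M\to L$ is either injective and not surjective, or surjective with kernel isomorphic to a marker of $(\tau Y,b)$.*

*Proof.* (a) For markers of types 1 and 2, the path $M\to\cdots\to Y\to\cdots\to L$ lies in a section. The paths $M\to\cdots\to Y$ and $X_b=\tau E_{q-1}\to\cdots\to\tau E_1$, joined by the arrow $X_b\to Y$, lie in another section. So (F2) gives (a), and also $\mathrm{Ext}^1(L,M)=0$.

For type 3, put $\beta=[B_1]$. By (F2), $\langle\beta,[B_i]\rangle=1$ for $1\le i\le q$. Hence $\langle\beta,t^i\beta\rangle=0$ for $0<i<q$. Since $[E_s]=(t^{q-s}+\dots+t^{q-1})\beta$, we get $\langle[M],[\tau E_{s-1}]\rangle=0$. By (3) and (F2),
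$$\langle[M],[L]\rangle=\langle\beta,[1,0,1]\rangle=1.$$
Now (F3) and (1) give (a). By (F3) we also have $\mathrm{Ext}^1(L,M)^*\cong\mathrm{Hom}(B_1,L)=0$.

(b) By the above, (F4) applies. Suppose that $M\to L$ is surjective. Its kernel $N$ is nonzero, rigid and preprojective. So $N$ is determined by its class, and $t^n[N]>0$ for all $n\ge0$.

For types 1 and 2, the map $X_a\oplus X_b\to Y$ is surjective. There is at least one further branch, since $T$ is not a path. By (F1) and Lemma 3.4 there is exactly one, and it is a leg $c$. So in all cases $T$ is a star with three legs, and we can use (2).

* Let $M=X_a$. Then $[N]=-[p-1,q-1,0]=-t^{-1}[p,0,1]=t^{-1}[C_1]$. So $N\cong C_1(\tau Y)$, a marker of type 2.
* Let $M=A_1\neq X_a$, so $p\ge3$. Then $[N]=-[1,q-1,0]=-t^{-1}[2,0,1]$. Lemma 3.3 forces $2/p+1/r>1$, that is, $(p,r)=(3,2)$. Then $[N]=-t^{-2}[3,1,0]=t^{-2}[B_1]$. So $N\cong\tau B_1(\tau Y)$, a marker of type 3.
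* Let $M=\tau B_1$. By (3), $t^3[N]=t^2[B_1]-[0,2,1]=-[0,3,1]$. Since $3/q+1/2\le1$, this contradicts Lemma 3.3. So this case does not occur. ∎

**Lemma 3.6.** *Let $M=\tau B_1$ be a marker of type 3. Then $L$ is thin, or the following holds. The vertex $\tau^2X_a$ is a marker of $(\tau^2Y,b)$, there is an isomorphism*
$$L\cong\tau X_b/\tau^2X_a,\qquad\text{where }\ \tau X_b=E_{q-1}(\tau^2Y,b),$$
*and the inward path $M\to\cdots\to\tau X_b$ induces a nonzero map $M\to L$.*

*Proof.* The vertex $\tau Y$ is a successor of $M$, so it lies in $\mathcal P$. If $\tau^3Y\notin\mathcal P$, then $P_v=\tau^mY$ with $m\in\{1,2\}$. By (3) and (F2), $\dim L_v=\langle[Y],t^m[L]\rangle=1$. So $L$ is thin by Lemma 3.2.

If $\tau^3Y\in\mathcal P$, then its successor $\tau^2X_a$ lies in $\mathcal P$. By (F2), we can apply (F4) to the composite $\tau^2X_a\to\tau^2Y\to\tau X_b$. Since
$$[\tau X_b]-[\tau^2X_a]=t^{-2}[2,1,0]=[L],$$
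this map is injective with cokernel $L$.

Finally, $M\to\tau X_b$ is injective, and $\mathrm{Hom}(M,\tau^2X_a)\cong\mathrm{Ext}^1(\tau X_a,\tau B_1)^*=0$ by (F2). So the induced map $M\to L$ is nonzero. ∎

## 4. The induction for trees

A **presentation** of a module $W$ with **base** $Y\in\mathcal P$ is an isomorphism of one of two types.

* **Type I:** $W\cong Y/X_I$, where $X_j\in\mathcal P$ for $j\in I$ and $X_I\to Y$ is injective. We allow $I=\emptyset$.
* **Type II:** $W\cong E_s(Y,b)/M$, where $1\le s\le q$ and $M$ is a marker of $(Y,b)$ embedded in $E_s$.

If the base is projective, then $W$ is thin by Lemma 3.2.

A presentation with non-projective base is **active** in the two situations below. Each gives an exact sequence, which we call a **step**.

* Type I, when $X_{I\cup\{j\}}\to Y$ is injective for some $j\notin I$. The step is
$$0\to X_j\to Y/X_I\to Y/X_{I\cup\{j\}}\to0.$$
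* Type II, when $s\ge2$ and $M\to L$ is injective. By (1), the step is
$$0\to\tau E_{s-1}\to E_s/M\to L/M\to0.$$

Both end terms of a step are nonzero and have presentations.

**Lemma 4.1.** *A module with a presentation is thin or has an active presentation.*

*Proof.* Take an inactive presentation of $W$ with non-projective base $Y$. We replace it by another one, using one of three moves.

*Move 1: type I.* Let $J$ be the complement of $I$. It is nonempty because $Y$ is not projective. By (F1), $W$ is the cokernel of the injection $\tau Y\to X_J$.

If $J=\{j\}$, this is a presentation of type I with base $X_j$.

Suppose $|J|\ge2$. For each $j\in J$, the map $X_{I\cup\{j\}}\to Y$ is not injective, so it is surjective. By (F1), $\tau Y\to X_{J\setminus\{j\}}$ is surjective. By Lemma 3.4, $J$ consists of two legs $a,b$. The kernel of $\tau Y\to X_a$ has the positive class $[A_1(\tau Y)]$, so it is $A_1(\tau Y)$ by Lemma 3.1(b). Hence
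$$W\cong X_b/A_1(\tau Y)=E_{q-1}(\tau Y,b)/A_1(\tau Y),$$
a presentation of type II with base $\tau Y$.

*Move 2: type II with $s\ge2$.* By Lemma 3.5, $M\to L$ is surjective, and its kernel $N$ is a marker of $(\tau Y,b)$. By (1), $M+\tau E_{s-1}=E_s$ and $M\cap\tau E_{s-1}=N$. So the inclusion of $\tau E_{s-1}$ induces
$$W\cong E_{s-1}(\tau Y,b)/N.$$

*Move 3: type II with $s=1$.* Here $W=L/M$.

* If $M=X_a$, then $W=Y/(X_a\oplus X_b)$ is of type I with base $Y$.
* If $M=A_1\ne X_a$, then $W=(Y/A_1)/X_b=E_{p-1}(Y,a)/X_b$ is of type II with base $Y$ and index $p-1\ge2$.
* If $M=\tau B_1$, then by Lemmas 3.6 and 3.1(b), either $W$ is thin or
$$W\cong(\tau X_b/\tau B_1)/\tau^2X_a=E_{q-2}(\tau^2Y,b)/\tau^2X_a.$$

Each move replaces the base by a proper predecessor in $\mathcal P$, except in the first two cases of Move 3. Those cases cannot be followed immediately by Move 3. Since $Y$ has finitely many predecessors in $\mathcal P$, the process ends. ∎

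**Proposition 4.2.** *Let $W$ be a module with a presentation.*

(a) *For every step $0\to V\to W\to W'\to0$, the map $W\to W'$ is admissible.*

(b) *$W$ is good.*

(c) *If $W=L(Y,b)$ and $M\subset W$ is an embedded marker of $(Y,b)$, then $M\subset W$ is good.*

*Proof.* We prove the three statements together by induction on $d=\dim W$. Composing steps of type I, the induction hypothesis gives the following.

> $(*)$ Let $X_I\to Y$ be injective, let $I'\subset I$, and suppose $\dim Y/X_{I'}<d$. Then $Y/X_{I'}\to Y/X_I$ is admissible, and the pair $X_I/X_{I'}\subset Y/X_{I'}$ is good.

For projective $Y$ this holds by thinness. The second assertion follows from the first by pulling back the good pair $0\subset Y/X_I$.

**Proof of (a).** In this part $\tau$ is the functor on modules, which kills projectives. Write $W=E/G$ and $W'=E/(V\oplus G)$, where
$$(V,E,G)=(X_j,Y,X_I)\quad\text{or}\quad(\tau E_{s-1},E_s,M).$$
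In both cases $V\to E$ is an injective arrow of $\mathcal P$. By (F2) and Lemma 3.5(a),
$$\mathrm{Hom}(G,V)=\mathrm{Hom}(E,V)=\mathrm{Ext}^1(E,V)=0.$$
Apply $\mathrm{Hom}(-,V)$ to $0\to V\oplus G\to E\to W'\to0$. We get
$$\mathrm{Ext}^1(W',V)\cong\mathrm{Hom}(V\oplus G,V)\cong\Bbbk.$$
The step is the pushout along the projection to $V$, so it spans this group.

Let $0\to V\to E\oplus F\to\tau^{-1}V\to0$ be the almost split sequence. By (F1) there is an exact sequence
$$0\to F\to\tau^{-1}V\xrightarrow{\ \rho\ }E/V\to0.$$
The composite $\tau^{-1}V\to E/V\to W'$ is surjective, with kernel $N=\rho^{-1}(G)$. The module $V$ is good by induction. By Lemma 2.3, it remains to show that $\tau N\subset V$ is good.

If $V$ is projective, it is thin and we are done. Otherwise $F$ has no projective summand, so
$$0\to\tau F\to V\xrightarrow{\ \tau\rho\ }\tau(E/V)\to0$$
is exact. Here $\tau F\to V$ is a sum of arrows ending at $V$, and $\dim V<d$. So $\tau\rho$ is admissible by $(*)$.

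By left exactness, $\tau N=(\tau\rho)^{-1}(\tau G)$. It therefore suffices to show that $\tau G\subset\tau(E/V)$ is good. Note that $\dim\tau(E/V)\le\dim V<d$.

* In type I the pair is $\tau X_I\subset\tau Y/\tau X_j$. It is good by $(*)$.
* In type II the pair is $\tau M\subset L(\tau Y,b)$, and $\tau M$ is zero or a marker of $(\tau Y,b)$. It is good by the induction hypothesis (b) or (c).

**Proof of (b).** By Lemma 4.1 we may assume there is a step $0\to V\to W\to W'\to0$. Both $V$ and $W'$ are good by induction. By (a), $V\subset W$ is good. Hence $W$ is good.

**Proof of (c).** We may assume that $W$ is not thin, so every presentation of $W$ has non-projective base. By Lemma 3.2, $Y$ is not projective either. By Lemma 3.5, the embedding $M\to W$ is unique up to a scalar and is not surjective.

There is a presentation $W\cong E/M'$ of type II with the following property: the embedding of $M$ is induced by an inward path $M\to\cdots\to E$ along the leg of that presentation. For markers of types 1 and 2, take $W=Y/X_b=E_p(Y,a)/X_b$. For type 3, use Lemma 3.6.

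Such a path has positive length, since $M\to W$ is not surjective. So the presentation has index $s\ge2$. If it is inactive, Move 2 replaces $E$ by the preceding term of the path and preserves the property. We therefore reach an active presentation with this property.

The step of this presentation has as its kernel $V$ the penultimate term of the path. Thus $M\subset V\subset W$. The pair $V\subset W$ is good by (a), since $W/V$ is good by induction. The inclusion $M\subset V$ is a composite of inward arrows, which are injective by Lemma 3.1. Each of them gives a good pair by $(*)$. Hence $M\subset W$ is good. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *Every reflected simple $M$ over a tree quiver $T$ is good.*

*Proof.* For Dynkin quivers every module is good [CEFR], so assume $T$ is not Dynkin.

A simple module is the cone of the map $\mathrm{rad}\,P\to P$ for an indecomposable projective $P$. Reflection functors are induced by derived equivalences that identify the components $\Gamma$ for the different orientations [H]. Hence $M$ is the cone of $X_I\to Y$, for some $Y\in\Gamma$ and some set $I$ of branches. There are three cases.

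*The vertex $Y$ and all $X_j$ with $j\in I$ lie in $\mathcal P$.* Then $M$ has a presentation of type I, and Proposition 4.2 applies.

*The vertex $Y$ lies in $\mathcal P$, but some $X_j$ with $j\in I$ does not.* Then $Y=P_v$ is projective. The predecessor of $P_v$ over a neighbour $u$ is $P_u$ if $v\to u$. If $u\to v$, it is the injective at $u$ shifted by $[-1]$. That injective is thin and supported on the branch of $u$, where $P_v$ vanishes. So $[M]=[Y]-[X_I]$ has all entries at most $1$, and $M$ is thin.

*The vertex $Y$ does not lie in $\mathcal P$.* Let $J$ be the complement of $I$. By the Auslander–Reiten triangle, $M$ is also the cone of $\tau Y\to X_J$. So $M$ is the kernel of the surjection $\tau Y[1]\to X_J[1]$ of preinjective modules. Its dual $M^*$ has a presentation of type I over $T^{\rm op}$. Since $\mathrm{Gr}(M)\cong\mathrm{Gr}(M^*)$, we are done. ∎

We pass to arbitrary quivers as in [RW, F]. The universal abelian cover $\hat Q$ has vertex set $Q_0\times\mathbb Z^{Q_1}$, with an arrow $(i,\chi)\to(j,\chi+\alpha)$ for each arrow $\alpha:i\to j$. A *lift* of a module is a finite-dimensional representation of the cover that pushes down to it. We use three facts from [F, §§3–4]; see also [W].

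1. If $Q$ has unoriented cycles, the minimal length of a reduced one strictly increases on passing to $\hat Q$.
2. A lift of a rigid module is rigid.
3. If $\hat N$ is a lift of $N$ to $\hat Q$, then a torus acts on $\mathrm{Gr}(N)$ with fixed locus $\mathrm{Gr}(\hat N)$.

If $N$ is rigid, then $\mathrm{Gr}(N)$ is smooth and projective [CR]. By [BB], it has a closed filtration whose differences are affine bundles over the components of the fixed locus. So **a rigid module is good if it has a good lift.**

Now let $M$ be a reflected simple over $Q$. Let $M^0,\dots,M^m=M$ be the successive reflections of the simple module $M^0$. By fact 1, some iterated cover $Q^{(n)}$ has no unoriented cycle of length at most $\sum_h\dim M^h$.

Lift $M^0$ to a simple representation of the correspondingly reoriented $Q^{(n)}$. Lift the reflection at a vertex $i$ to the reflections at all preimages of $i$. These preimages are pairwise nonadjacent, and the construction commutes with pushing down. We obtain lifts of all the $M^h$.

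The union of their supports has at most $\sum_h\dim M^h$ vertices, so it spans a forest. Reflections at vertices outside this forest do not change the representations. So the lift of $M$ is a reflected simple over a finite tree, and it is good by Proposition 5.1. Its pushdowns to the intermediate covers are rigid by fact 2. Descending one cover at a time shows that $M$ is good.

Finally, let $M=M_1\oplus M_2\oplus M_3$ be as in Theorem A. All its indecomposable summands are reflected simples, so they are good. List them as $N_1,N_2,\dots$ in the following order:

* first those of $M_1$, in an order refining the path order of the Auslander–Reiten quiver;
* then those of $M_2$;
* then those of $M_3$, again in path order.

Summands supported on Dynkin components are counted as preprojective. Then $\mathrm{Ext}^1(N_i,N_j)=0$ for $i<j$, and Corollary 2.2 shows that $M$ is good. ∎

## 6. Proof of Theorem B

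The proof solves the geometric exchange relation of [CEFR] triangularly. Call a module *Tate* if all its quiver Grassmannians have class in $\mathbb Z[\mathbb L]$. By Lemma 2.1, a rigid direct sum of Tate modules is Tate.

We use the following facts about the cluster category $\mathcal C$, in which $\tau=[1]$ [BMRRT].

* Its indecomposable objects are the indecomposable modules and the objects $P_v[1]$.
* Every indecomposable rigid module is a summand of a cluster-tilting object, and all cluster-tilting objects are connected by mutations.
* If a mutation replaces $R\oplus X$ by $R\oplus X'$, then $\mathrm{Ext}^1_{\mathcal C}(X,X')\cong\Bbbk$. The middle terms of the two nonsplit triangles lie in $\mathrm{add}\,R$.

Start from $\bigoplus_vP_v[1]$, which has no module summands. It suffices to prove the following: if all module summands of $R\oplus X$ are Tate and $X'$ is a module, then $X'$ is Tate.

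*Case 1: $X=P_v[1]$.* Then $\dim X'_v=1$. Let $K$ be the kernel of the nonzero map from $X'$ to the injective at $v$, and let $C$ be the cokernel of the nonzero map $P_v\to X'$. These are the module parts of the two middle terms, so they are Tate. According as $e_v=0$ or $e_v=1$, the variety $\mathrm{Gr}_e(X')$ is a quiver Grassmannian of $K$ or of $C$.

*Case 2: $X$ is a module.* Then $\{X,X'\}=\{V,W'\}$, where a sequence $0\to V\to W\to W'\to0$ spans $\mathrm{Ext}^1(W',V)\cong\Bbbk$. Let $\phi:V\to\tau W'$ and $\psi:\tau^{-1}V\to W'$ be the adjoint nonzero maps. Put $K=\ker\phi$ and $C=\mathrm{coker}\,\psi$.

One middle term is $W$. The other is $\mathrm{cone}(\phi)[-1]$, whose module part is $K\oplus C$. So $W$, $K$ and $C$ are Tate.

The group $\mathrm{Ext}^1(U'',V/U')\cong\mathrm{Hom}(V/U',\tau U'')^*$ is nonzero exactly when $U'\subset K$ and $U''\supset\mathrm{im}\,\psi$. Put $x=\underline{\dim}\,V$ and $y=\underline{\dim}\,\mathrm{im}\,\psi$. Lemma 2.1 gives
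$$[\mathrm{Gr}_e(W)]=\sum_{f+g=e}\mathbb L^{\langle g,x-f\rangle}\Big([\mathrm{Gr}_f(V)]\,[\mathrm{Gr}_g(W')]-[\mathrm{Gr}_f(K)]\,[\mathrm{Gr}_{g-y}(C)]\Big).$$
Terms coming from empty strata are omitted, so all exponents are nonnegative.

If $X'=W'$, take $e=x+g_0$. The term with $f=x$ is $[\mathrm{Gr}_{g_0}(W')]$, and all other terms have $g>g_0$. Descending induction on $g_0$ shows that $W'$ is Tate.

If $X'=V$, the term with $g=0$ is $[\mathrm{Gr}_e(V)]$, and all other terms have $f<e$. Ascending induction on $e$ shows that $V$ is Tate.

Hence every rigid module is Tate. Over $\mathbb C$, the Hodge–Deligne polynomial of the smooth projective variety $\mathrm{Gr}_e(M)$ identifies the coefficients with its even Betti numbers. ∎
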